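\documentclass[12pt]{amsart}
\usepackage[textwidth=400pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\O{\mathcal O}
\renewcommand\k{\mathsf k}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\FF{\mathbb F}
\newcommand\II{\mathbb I}
\newcommand\LL{\mathbb L}
\newcommand\cC{\mathcal C}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cZ{\mathcal Z}
\newcommand\ft{\mathfrak t}
\newcommand\sfZ{\mathsf Z}
\newcommand\vir{\mathrm{vir}}
\newcommand\pt{\mathrm{pt}}
\newcommand\ch{\operatorname{ch}}
\newcommand\td{\operatorname{td}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\sHom{\mathcal H\!om}
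\newcommand\sExt{\mathcal E\!xt}

\begin{document}
\title[A short proof of the Poincar\'e/PT correspondence]{A short proof of Kool's Poincar\'e/PT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kool expresses the contribution of the zero section $S \subset K_S$ to the stable pair theory of $K_S$ through the Poincar\'e invariants of the surface $S$. We give a shorter proof, valid for all surfaces and curve classes. It needs no compatibility between obstruction theories, no dimension estimate for Hilbert schemes of singular curves, and no universality theorem for tautological integrals. In their place we use the multiplicativity of Euler classes on an affine variety and a polynomial identity in one variable.
\end{abstract}
\maketitle

\section{Introduction}

Stable pairs were devised by R.~Pandharipande and R.~P.~Thomas \cite{PT1} to count curves on a smooth 3-fold $X$. They are maps from $\O_X$ to a pure 1-dimensional sheaf which are surjective away from finitely many points. Fixing the curve class $\beta$ and the Euler characteristic $\chi$ of the sheaf gives a moduli space $P_\chi(X,\beta)$ with universal complex $\II = \{\O \to \FF\}$. It has a perfect obstruction theory with virtual tangent bundle
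\begin{equation} \label{TX}
R\pi_{P*} R\sHom(\II,\II)_0[1],
\end{equation}
where $\pi_P, \pi_X$ are the projections from $P_\chi(X,\beta) \times X$ and $(\cdot)_0$ is the trace-free part.

From now on $S$ is a smooth connected complex projective surface, $\beta \in H^2(S,\Z) \cong H_2(S,\Z)$, and $X$ is the total space of $K_S$. Put
\[
\k := c_1(K_S), \qquad m := \frac{\beta(\beta-\k)}{2}, \qquad 2h-2 := \beta(\beta+\k).
\]
Let $\C^*$ scale the fibres of $X$ through its standard character $\ft$, and set $t := c_1(\ft)$. The space $P_\chi(S,\beta)$ of stable pairs on the zero section is open and closed in $P_\chi(X,\beta)^{\C^*}$. By \cite{GP}, the fixed part of \eqref{TX} gives it a perfect obstruction theory, and the moving part is its virtual normal bundle $N^{\vir}$. We are interested in the series
\[
\sfZ^P_\beta(S,\tau_0(\pt)^m) := \sum_{\chi \in \Z} q^\chi \int_{[P_\chi(S,\beta)]^{\vir}} \frac{\tau_0(\pt)^m}{e(N^{\vir})},
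\]
where $\tau_0(\pt) := \pi_{P*}\big(\pi_X^*\pt \cdot \ch_2^{\C^*}(\FF)\big)$ and $\pt$ is the point class of $S$, pulled back to $X$. Our purpose is to reprove the main theorem of M.~Kool's paper \cite{Koo}:

\begin{theorem}[Kool] \label{mainthm}
For every $S$ and $\beta$ we have\footnote{For $m<0$ both sides are read as zero. In that case $[H_\beta]^{\vir}=0$, and Proposition \ref{cycle} shows that the series vanishes for any number of point insertions.}
\[
\sfZ^P_\beta(S,\tau_0(\pt)^m) = t^m \, P_S(\beta) \, (q^{\frac12}+q^{-\frac12})^{2h-2}.
\]
\end{theorem}

The integer $P_S(\beta)$ is defined as follows. Let $H_\beta$ be the Hilbert scheme of effective divisors in class $\beta$, with universal divisor $\cC \subset H_\beta \times S$, and write $\pi$ for any projection along $S$. M.~D\"urr, A.~Kabanov, and Ch.~Okonek \cite{DKO} equip $H_\beta$ with a perfect obstruction theory whose virtual tangent bundle $T^{\vir}_{H_\beta} = R\pi_*\O_\cC(\cC)$ has rank $m$. The numerical part of their Poincar\'e invariant is
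\[
P_S(\beta) := \int_{[H_\beta]^{\vir}} \xi^m, \qquad \xi := c_1\big(\O(\cC)|_{H_\beta \times \{\pt\}}\big).
\]
It equals the Seiberg-Witten invariant of $S,\beta$ by \cite{DKO,CK}, a fact we will not use.

Kool's argument has two halves. He first finds a product formula for the virtual cycle on $S^{[n]} \times H_\beta$, where $S^{[n]}$ is the Hilbert scheme of $n$ points, and then evaluates an integral over $S^{[n]}$ by reduction to smooth curves. We keep this outline, as well as his use of B.~Siebert's formula for virtual cycles \cite{Sie}. We dispense with the three substantial results on which his proof depends:
\begin{enumerate}
\item The construction of an absolute obstruction theory on the relative Hilbert scheme $\Hilb^n(\cC/H_\beta)$, related to that of $H_\beta$ by an exact triangle, and its comparison with stable pair theory \cite[Appendix]{KT1}.
\item The dimension estimate for Hilbert schemes of points on arbitrary curves in $S$ \cite{AIK,Iar}. Kool needs it to know that a tautological section is regular and that $\Hilb^n(\cC/H_\beta)$ is flat over $H_\beta$.
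\item The universality theorem of G.~Ellingsrud, L.~G\"ottsche, and M.~Lehn \cite[Thm.~4.1]{EGL}.
\end{enumerate}
Items (1) and (2) are replaced by Lemma \ref{lefschetz}, a Lefschetz formula for an \emph{arbitrary} section whose only hypothesis is an identity in $K$-theory. A few lines of computation verify this identity and give $N^{\vir}$ at the same time. Item (3) is avoided by staying on the given surface and twisting by powers of an ample line bundle (Lemma \ref{integral}).

Several earlier works are close to the first half. For compatible obstruction theories, Lemma \ref{lefschetz} is a case of the functoriality theorem of \cite{BF,KKP}. Kool's product formula was reproved and extended to nested Hilbert schemes by A.~Gholampour and Thomas \cite[Thm.~5]{GT}, and again by E.~Dominguez and Gholampour \cite{DG}, each time within a general theory of degeneracy loci. The combination of Siebert's formula with J.-P.~Jouanolou's trick \cite{Jou} already occurs in \cite{GT}. M.~Levine \cite{Lev} uses that trick to bring obstruction theories into a normal form, and J.~Oh and Thomas \cite{OT} construct non-algebraic global charts similar to the algebraic one in our proof. The $K$-theory classes we compute are known from \cite{KT1,KT2}. Apart from Siebert's formula and Jouanolou's trick, none of these results is used below.

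\section{Proof of the Poincar\'e/PT correspondence}

We first move the invariants to $S^{[n]} \times H_\beta$ (Proposition \ref{cycle}) and then integrate over the two factors. Obvious pull-backs are suppressed, and $(\cdot)^\vee$ is the derived dual.

\subsection{Virtual cycle and virtual normal bundle}

Write $\chi = 1-h+n$ and $P := P_\chi(S,\beta)$. This space is empty for $n<0$, so let $n \geq 0$. Denote by $\cZ \subset S^{[n]} \times S$ the universal subscheme and by $\cI$ its ideal sheaf. Put
\[
\cL := \O(\cC), \qquad \cL^{[n]} := \pi_*(\cL \otimes \O_\cZ).
\]
The equation of $\cC$ induces a section of the rank $n$ vector bundle $\cL^{[n]}$ on $S^{[n]} \times H_\beta$. Its zero scheme is $\Hilb^n(\cC/H_\beta) = \{(Z,C) : Z \subset C\}$.

We need two standard descriptions of the spaces involved. First, $S^{[n]}$ is smooth of dimension $2n$ and its tangent bundle has the class \cite[Prop.~2.2]{EGL}
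\begin{equation} \label{THilb}
T_{S^{[n]}} = \langle \O,\O \rangle - \langle \cI,\cI \rangle, \qquad \text{where } \langle a,b \rangle := R\pi_* R\sHom(a,b).
\end{equation}
This is the usual identification of the tangent space with trace-free $\operatorname{Ext}^1$. Second, let $F$ be the universal sheaf on $P \times S$. By \cite[Prop.~B.8]{PT2} there is an isomorphism $P \cong \Hilb^n(\cC/H_\beta)$, under which $\cC$ is the scheme theoretic support of $F$ and $\sHom(F,\O_\cC)$ is the ideal of $\cZ$ in $\cC$. We obtain an embedding
\[
\iota : P \hookrightarrow S^{[n]} \times H_\beta.
\]

\begin{proposition} \label{cycle}
Let $T := T^{\vir}_{H_\beta} + T_{S^{[n]}} - \cL^{[n]} \in K^0(S^{[n]} \times H_\beta)$, a class of rank $m+n$. Then:
\begin{enumerate}
\item[(i)] $T_P^{\vir} = \iota^*T$ and $N^{\vir} = -\iota^*T^\vee \otimes \ft$ in $K$-theory, and $\tau_0(\pt)|_P = \iota^*\xi$.
\item[(ii)] $\iota_*[P]^{\vir} = c_n(\cL^{[n]}) \cap \big([S^{[n]}] \times [H_\beta]^{\vir}\big)$.
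\end{enumerate}
\end{proposition}

Part (ii) will follow from part (i) by a general lemma.

\begin{lemma} \label{lefschetz}
Let $V$ be a rank $r$ vector bundle on a projective scheme $Y$, and let $\iota : M \hookrightarrow Y$ be the zero scheme of any section $\sigma$ of $V$. Suppose $Y$ and $M$ have perfect obstruction theories with $T_M^{\vir} = \iota^*(T_Y^{\vir} - V)$ in $K^0(M)$. Then
\[
\iota_*[M]^{\vir} = c_r(V) \cap [Y]^{\vir}.
\]
\end{lemma}

\begin{proof}
The idea is that both virtual cycles become localized Euler classes on an affine variety.

Write the obstruction theory of $Y$ as $\{E^{-1} \to E^0\} \to \LL_Y$, with $E^{-1},E^0$ vector bundles, and let $v$ be its virtual dimension. Embed $Y$ in a smooth projective variety $W$ to which $E^{-1}$, $E^0$, $V$ extend. A product of a projective space and three Grassmannians will do, since each bundle is globally generated after a twist. Set
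\[
B := (E^{-1} + \Omega_W - E^0)^\vee \in K^0(W).
\]
Then $T_W - T_Y^{\vir} = B$ on $Y$ and $T_W - T_M^{\vir} = B+V$ on $M$. In terms of Segre classes, Siebert's formula \cite[Thm.~4.6]{Sie} therefore reads
\begin{equation} \label{siebert}
[Y]^{\vir} = \big\{c(B) \cap s(Y,W)\big\}_{v}, \quad [M]^{\vir} = \big\{c(B+V) \cap s(M,W)\big\}_{v-r}.
\end{equation}

We now apply Jouanolou's trick. Embed $W \subset \PP^d$, and let $W'$ be the variety of pairs consisting of a point of $W$ and a hyperplane missing that point. It is affine, being the complement of an ample divisor in $W \times (\PP^d)^*$, and $\rho : W' \to W$ is a bundle of affine spaces. Put $Y' := \rho^{-1}(Y)$ and $M' := \rho^{-1}(M)$. The pull-back $\rho^* : A_*(Y) \to A_{*+d}(Y')$ along an affine bundle is an isomorphism \cite[Cor.~2.5.7]{Kre}, so we may prove the lemma after applying $\rho^*$.

Let $J \subset \O_{W'}$ be the ideal of $Y'$ and $\Omega := \rho^*\Omega_W$. Vector bundles on $Y'$ and $W'$ are projective modules. Hence the flat pull-back of the obstruction theory to $Y'$ gives a map of complexes
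\[
\{E^{-1}|_{Y'} \to E^0|_{Y'}\} \longrightarrow \{J/J^2 \to \Omega|_{Y'}\}.
\]
It is bijective on $h^0$ and surjective on $h^{-1}$. Equivalently, its cone gives an exact sequence
\[
E^{-1}|_{Y'} \longrightarrow E^0|_{Y'} \oplus J/J^2 \longrightarrow \Omega|_{Y'} \longrightarrow 0.
\]
Splitting the map onto $\Omega|_{Y'}$ yields a surjection $(E^{-1} \oplus \Omega)|_{Y'} \to E^0|_{Y'} \oplus J/J^2$, which we lift to a map
\[
(a,b) : E^{-1} \oplus \Omega \longrightarrow E^0 \oplus J
\]
on $W'$. By Nakayama's lemma, $(a,b)$ is surjective on an open neighbourhood $U$ of $Y'$. On $U$, the sheaf $\ker a$ is thus a vector bundle which $b$ maps onto $J$. Its dual $B'$ has class $\rho^*B$, and $b$ is a section of $B'$ with zero scheme $Y'$. Since $W'$ is affine, $\rho^*\sigma$ extends from $Y'$ to a section $\sigma'$ of $V$ on $W'$. Then $M'$ is the zero scheme of the section $(b,\sigma')$ of $B' \oplus V$ on $U$.

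The localized Euler class of $b$ is \cite[Prop.~6.1(a), Sect.~14.1]{Ful}
\[
0_{B'}^![U] = \big\{c(B') \cap s(Y',U)\big\}_{\dim U - \rk B'},
\]
and likewise for $(b,\sigma')$. Segre classes commute with flat pull-back \cite[Prop.~4.2(b)]{Ful}, so \eqref{siebert} gives
\[
\rho^*[Y]^{\vir} = 0_{B'}^![U], \qquad \rho^*[M]^{\vir} = 0_{B' \oplus V}^![U] = 0_V^! \, 0_{B'}^![U].
\]
The last equality is the functoriality of Gysin maps \cite[Thm.~6.5]{Ful}. Pushing forward from $M'$ to $Y'$ turns $0_V^!$ into $c_r(V)$ \cite[Ex.~6.3.4]{Ful}, whence $\rho^*\iota_*[M]^{\vir} = \rho^*(c_r(V) \cap [Y]^{\vir})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cycle}]
The sheaf $F$ is a flat family of pure 1-dimensional sheaves on a smooth surface, so it has a two-term locally free resolution. It is also killed by the equation of $\cC$. Applying $\sHom(F,\cdot)$ to $0 \to \cL^{-1} \to \O \to \O_\cC \to 0$ therefore gives
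\[
\cI/\cL^{-1} = \sHom(F,\O_\cC) \cong \sExt^1(F,\cL^{-1}) \cong F^\vee \otimes \cL^{-1}[1].
\]
In $K^0(P \times S)$ this says
\begin{equation} \label{F}
F^\vee = \O - \cI\cL.
\end{equation}
Using $\langle a,b \rangle = \langle b^\vee,a^\vee \rangle$ and \eqref{THilb}, we find on $P$ that
\begin{align*}
\langle \O-F,F \rangle &= \langle \O - \cI\cL, \cI\cL \rangle = R\pi_*\cL - \cL^{[n]} - \langle \cI,\cI \rangle \\
&= R\pi_*(\cL - \O) + T_{S^{[n]}} - \cL^{[n]} = \iota^*T.
\end{align*}

Next let $i : P \times S \hookrightarrow P \times X$ be the zero section and $\nu := K_S \otimes \ft$ its normal bundle. Over $P$ we have $\FF = i_*F$, and the Koszul resolution of the zero section gives
\[
\FF^\vee = -i_*(F^\vee \nu), \qquad \FF^\vee \FF = i_*\big(F^\vee F (1-\nu)\big).
\]
Since $\II = \O - \FF$, the restriction of \eqref{TX} to $P$ has class
\begin{align*}
R\pi_{P*}(\FF + \FF^\vee - \FF^\vee\FF) &= \langle \O-F,F \rangle - \langle F,(\O-F)\nu \rangle \\
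&= \iota^*T - \iota^*T^\vee \otimes \ft,
\end{align*}
by Serre duality along $S$. The fixed and moving parts are as claimed.

By \eqref{F}, $F$ has rank zero and $c_1(F) = c_1(\cL)$. Thus $\ch_2^{\C^*}(\FF) = i_*c_1(\cL)$ and $\tau_0(\pt)|_P = \pi_*(\pt \cdot c_1(\cL)) = \iota^*\xi$. This proves (i).

For (ii), give $Y := S^{[n]} \times H_\beta$ the product obstruction theory, whose virtual cycle is $[S^{[n]}] \times [H_\beta]^{\vir}$. By (i), Lemma \ref{lefschetz} applies to $M = P$ and $V = \cL^{[n]}$.
\end{proof}

\subsection{Reduction to Poincar\'e invariants}

For a line bundle $L$ on $S$, let $L^{[n]} := \pi_*(L \otimes \O_\cZ)$ be the associated rank $n$ bundle on $S^{[n]}$. We regard $\binom{x}{n} = x(x-1)\cdots(x-n+1)/n!$ as a polynomial in $x$.

\begin{lemma} \label{integral}
Every line bundle $L$ on $S$ satisfies
\[
\int_{S^{[n]}} c_n(L^{[n]}) \, c_n\big((T_{S^{[n]}} - L^{[n]})^\vee\big) = \binom{L.(L+K_S)}{n}.
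\]
\end{lemma}

\begin{proof}
Fix an ample line bundle $A$ and replace $L$ by $L_j := L \otimes A^j$, $j \in \Z$. By Grothendieck-Riemann-Roch,
\[
\ch(L_j^{[n]}) = \pi_*\big(\ch(\O_\cZ) \, e^{c_1(L) + jc_1(A)} \td(S)\big) \in H^*(S^{[n]},\Q)
\]
is a polynomial in $j$. Hence so are both sides of the asserted identity, and it suffices to compare them for $j \gg 0$.

For such $j$, Bertini's theorem provides a smooth connected curve $C \in |L_j|$, and we can compute as in \cite{Koo}. The equation of $C$ induces a section of $L_j^{[n]}$ with zero scheme $C^{[n]} = \Sym^n C$. This is smooth of codimension $n$, so its class is $c_n(L_j^{[n]})$ and its normal bundle is $L_j^{[n]}$. If $C$ has genus $g$, the integral is therefore
\[
\int_{\Sym^n C} c_n(\Omega_{\Sym^n C}) = (-1)^n e(\Sym^n C) = \binom{2g-2}{n},
\]
by Macdonald's formula $\sum_n e(\Sym^n C) q^n = (1-q)^{2g-2}$ \cite{Mac}. Finally, $2g-2 = L_j.(L_j+K_S)$ by adjunction.
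\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{cycle}(i), the cycle $[P]^{\vir}$ has dimension $m+n$ and
\[
\frac{\tau_0(\pt)^m}{e(N^{\vir})} = \iota^*\big(\xi^m \, e(T^\vee \otimes \ft)\big) = \sum_{l \geq 0} t^{m+n-l} \, \iota^*\big(\xi^m c_l(T^\vee)\big).
\]
Only $l=n$ contributes to the integral. By Proposition \ref{cycle}(ii), the coefficient of $q^{1-h+n}$ in $\sfZ^P_\beta(S,\tau_0(\pt)^m)$ is thus
\[
t^m \int_{[S^{[n]}] \times (\xi^m \cap [H_\beta]^{\vir})} c_n(\cL^{[n]}) \, c_n(T^\vee).
\]
Here $\xi^m \cap [H_\beta]^{\vir}$ is a 0-cycle of degree $P_S(\beta)$. On any slice $S^{[n]} \times \{C\}$, the class $T^{\vir}_{H_\beta}$ is trivial and $\cL^{[n]}$ restricts to $\O(C)^{[n]}$. By Lemma \ref{integral}, the integral over the slice is $\binom{2h-2}{n}$, independently of $C$. Summing over $n$,
\begin{align*}
\sfZ^P_\beta(S,\tau_0(\pt)^m) &= t^m \, P_S(\beta) \sum_{n \geq 0} \binom{2h-2}{n} q^{1-h+n} \\
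&= t^m \, P_S(\beta) \, (q^{\frac12}+q^{-\frac12})^{2h-2}. \qedhere
\end{align*}
\end{proof}

\end{document}
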